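\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}

\title[Short proofs for four Kourovka problems]{Short proofs for four problems from the Kourovka Notebook:\\ two eigenbases, one idempotent, and two commutator identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

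\begin{document}
\begin{abstract}
We give simpler proofs of the four theorems of Nnuga Mongo on
Problems 18.62(a), 18.63, 18.65, and 20.120 of the Kourovka Notebook.
First, the number of groups critical for the spectrum of $\PSp_4(p)$
is shown to be unbounded by estimating the orders of minimal sections.
A comparison of two eigenbases replaces the theorems of Dickson and
Steinberg.  Second, two explicit $3\times3$ matrices, one diagonal and
one built from an idempotent, give fixed-point-free automorphisms of
order five that generate an infinite periodic group.  No quivers or
completions are needed.  Third, the commutator property of $\PSL_2(8)$
is read off from one determinant.  Finally, operator simplicity of
Hall's group is proved directly, without quoting Hall's theorems.
\end{abstract}
\maketitle

\section{Statements, conventions, and extent of the claims}
The \emph{spectrum} $\omega(X)$ of a finite group $X$ is its set of
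element orders.  Quotients of subgroups are called \emph{sections}, and
$X$ is \emph{$\omega$-critical} when $\omega(X)=\omega$ while every
proper section has a smaller spectrum.  An automorphism is
\emph{fixed-point-free} when it fixes only the identity.  Groups act on
the left, $x^y=y^{-1}xy$, and $[x,y]=x^{-1}x^y$.

The paper \cite{NM} has four independent main theorems, each answering
a problem of \cite{Notebook}.  We prove all four at full strength.

\begin{theorem}[18.62(a)]\label{thm:1862}
Given $N\ge1$, there is an odd prime $p$ for which the
$\omega(\PSp_4(p))$-critical finite groups fall into at least $N$
isomorphism classes.  So the number of $\omega(L)$-critical groups is
unbounded as $L$ runs over the finite simple groups.
\end{theorem}
\begin{theorem}[18.63]\label{thm:1863}
Some abelian group has two fixed-point-free automorphisms of order
five that generate an infinite periodic group.
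\end{theorem}
\begin{theorem}[18.65]\label{thm:1865}
The commutator of any two elements of order three in $G=\PSL_2(8)$ has
order one or nine.  Since $O_3(G)=1$, this refutes the assertion of
18.65 for $p=3$.
\end{theorem}
\begin{theorem}[20.120; after Hall]\label{thm:20120}
For each prime $p$ there are a countable, perfect, locally finite
$p$-group $D$ and an automorphism $\sigma$ of $D$ of infinite order such
that $1$ and $D$ are the only $\sigma$-invariant normal subgroups, and
$C_D(\sigma^m)=1$ whenever $m\ne0$.
\end{theorem}

The main simplifications concern the first two theorems, which occupy
most of \cite{NM}.  For Theorem~\ref{thm:1862} we keep the groups of
\cite{NM}, but we do not prove that they are critical.  Each has a
critical section for trivial reasons, and a rough estimate of its order
tells these sections apart.  The estimate needs neither the subgroups
of $\PSL_2(p^2)$ nor the classification of its simple modules.  For
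Theorem~\ref{thm:1863} we change the construction.  In \cite{NM} the
order-five conditions are defining relations of an algebra, whose
completion must then be identified with a completed path algebra and
estimated by the inequality of \cite{ChangTang}.  Our matrices satisfy
these conditions identically over a free algebra, so that Golod's
original counting argument is enough.

\section{Critical sections with the spectrum of
\texorpdfstring{$\PSp_4(p)$}{PSp4(p)}}
\subsection{The choice of prime}
Put $B=3^N$ and, by Dirichlet's theorem, take a prime
\[
 p\equiv1\pmod{(B^2+1)!}.
\]
In particular $p>2B+2$ and $p>17$.

\begin{lemma}\label{lem:arith}
Let $\lambda\in\overline{\F}_p^{\,\times}$ satisfy
$\lambda^{p^2}\in\{\lambda,\lambda^{-1}\}$.  If $\lambda^p=\lambda^s$
for an integer $s$ with $|s|\le B$, then
$\lambda^p\in\{\lambda,\lambda^{-1}\}$.
\end{lemma}
\begin{proof}
We may assume $s\ne\pm1$.  As $\lambda^{p^2}=\lambda^{s^2}$, the order
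of $\lambda$ divides $s^2-1$ or $s^2+1$.  Both numbers divide $p-1$.
\end{proof}

\subsection{Binary forms and element orders}
Put $E=\F_{p^2}$ and $S=\PSL_2(E)$.  Writing $\Div$ for the set of all
divisors of the listed numbers, we have the known spectra, valid for
$p>3$ (see \cite{Mazurov,Lytkin}):
\begin{equation}\label{eq:spectra}
\begin{aligned}
 \omega(S)&=\Div\bigl\{p,\ \tfrac{p^2-1}2,\ \tfrac{p^2+1}2\bigr\},\\
 \Omega:=\omega(\PSp_4(p))&=
 \Div\bigl\{p(p-1),\ p(p+1),\ \tfrac{p^2-1}2,\ \tfrac{p^2+1}2\bigr\}.
\end{aligned}
\end{equation}
Let $g\in\SL_2(E)$ have eigenvalues $\lambda,\lambda^{-1}$ and image
$\bar g\in S$.  Then $\lambda^{p^2}\in\{\lambda,\lambda^{-1}\}$, and
$\tr g\in\F_p$ exactly when $\lambda^p\in\{\lambda,\lambda^{-1}\}$.
If $\lambda=\pm1$ then $\bar g^{\,p}=1$, and otherwise
$\ord(\bar g)=\ord(\lambda^2)$.

Let $\SL_2(E)$ act naturally on $Ex+Ey$, and hence on $E[x,y]$.  Let
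$\tau$ raise the coefficients of a polynomial to the $p$th power.  Then
$\tau g\tau=g^{(p)}$, the entrywise $p$th power of $g$.  For odd $b$
with $3\le b\le B$, let $V=V_b$ be the $E$-span of all products
$\ell^pf$, where $\ell$ is a linear form and $f$ is a form of degree
$b$.  It has dimension $2(b+1)$ over $E$, with the \emph{monomial basis}
\[
 x^p\cdot x^iy^{b-i},\qquad y^p\cdot x^iy^{b-i}\qquad(0\le i\le b).
\]
Any two independent linear forms over $\overline{\F}_p$ give in the
same way a monomial basis of $\overline V=V\otimes_E\overline{\F}_p$.
When $\lambda\ne\pm1$, the eigenforms of $g$ thus give an eigenbasis
for $g$, with eigenvalues
\begin{equation}\label{eq:weights}
 \lambda^{\pm p+s},\qquad s=-b,\,-b+2,\,\ldots,\,b.
\end{equation}
The space $V$ is invariant under $\SL_2(E)$ and $\tau$, and the matrix
$-1$ acts trivially on it because $p+b$ is even.  We may therefore form
\[
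 H=S\rtimes\langle\tau\rangle,\qquad G_b=V\rtimes H.
\]

\begin{lemma}\label{lem:spectrum}
The spectrum of $G_b$ is $\Omega$.
\end{lemma}
\begin{proof}
Consider first $z=v\bar g\in V\rtimes S$.  If $\tr g\notin\F_p$, then
by Lemma~\ref{lem:arith} none of the eigenvalues \eqref{eq:weights} is
$1$.  So $\bar g-1$ is invertible on $V$, the element $z$ is conjugate
to $\bar g$, and $\ord(z)\in\Omega$.  In the other case we have
\begin{equation}\label{eq:half}
 \tr g\in\F_p\quad\Longrightarrow\quad
 \ord(z)\ \text{divides}\ p(p-1)/2\ \text{or}\ p(p+1)/2.
\end{equation}
For $\lambda\ne\pm1$ this holds because $\ord(\lambda^2)$ divides
$(p-1)/2$ or $(p+1)/2$.  For $\lambda=\pm1$, the map $\bar g-1$ is
nilpotent on a space of dimension $2(b+1)<p$, so $z^p$ is the vector
$(1+\bar g+\dots+\bar g^{\,p-1})v=(\bar g-1)^{p-1}v=0$.

The square of an element $v\bar g\tau$ lies over $gg^{(p)}$, and
$\tr(gg^{(p)})^p=\tr(g^{(p)}g)=\tr(gg^{(p)})$.  By \eqref{eq:half}, the
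order of $v\bar g\tau$ divides $p(p-1)$ or $p(p+1)$.  Hence
$\omega(G_b)\subseteq\Omega$.

It remains to realize the order $pm$ for $m\in\{p-1,p+1\}$.  Take
$\lambda\in E^\times$ of order $m$.  The norm $E\to\F_p$ is onto, so
there is $c\in E$ with $c^{p+1}-2=\lambda+\lambda^{-1}$.  For
$g=\bigl(\begin{smallmatrix}0&-1\\1&c\end{smallmatrix}\bigr)$ the
matrix $gg^{(p)}$ has trace $c^{p+1}-2$, hence eigenvalues
$\lambda^{\pm1}$.  Thus $h=\bar g\tau$ has order $2\ord(\lambda^2)=m$.
As $\lambda^m=1$ occurs in \eqref{eq:weights}, the $E$-space $C_V(h^2)$
is nonzero.  Being Frobenius-semilinear, $h$ cannot act on this space
as $-1$.  So $w=v+hv\ne0$ for some $v\in C_V(h^2)$.  Then $hw=w$ in
$V$, and the element $wh$ of $G_b$ has order $pm$.
\end{proof}

\subsection{The order of a critical section}
\begin{lemma}[Two eigenbases]\label{lem:two}
Suppose that $X\le S$ has elements of orders $(p^2-1)/4$ and
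$(p^2+1)/2$.  Then every composition factor of the $\F_pX$-module $V$
has dimension at least $2(b+1)$.
\end{lemma}
\begin{proof}
Lift the two elements to $g,g'\in\SL_2(E)$.  In view of their orders,
the eigenvalues of $g$ lie in $E$ and those of $g'$ do not.  Hence the
linear eigenforms $u,v$ of $g$ and $u',v'$ of $g'$ are pairwise
nonproportional.  These eigenvalues have order at least
$(p^2-1)/4>2(p+b)$, so for each of $g,g'$ the list \eqref{eq:weights}
has no repetition.  Consequently an $X$-invariant subspace $Z$ of
$\overline V$ contains, along with any vector, every monomial that
occurs in it, whether we expand in $u,v$ or in $u',v'$.

If $Z\ne0$, it contains a monomial in $u,v$.  This is a product of
$p+b$ linear forms, each with nonzero $u'$-coefficient, so
$(u')^{p+b}\in Z$.  Write $u'=\alpha u+\beta v$, where
$\alpha\beta\ne0$.  Since $b<p$, every member of the monomial basis in
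$u,v$ occurs in
\[
 (u')^{p+b}=(\alpha^pu^p+\beta^pv^p)(\alpha u+\beta v)^b.
\]
Thus $Z=\overline V$, and $V$ is a simple $EX$-module.

Now let $Y$ be a simple $\F_pX$-submodule of $V$, and let
$c\in E\setminus\F_p$.  The $E$-span $Y+cY$ of $Y$ equals $V$, and
$cY\cong Y$.  So every composition factor is isomorphic to $Y$, and
$2\dim_{\F_p}Y\ge4(b+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1862}]
By Lemma~\ref{lem:spectrum}, we can choose a section $K_b=M/L$ of $G_b$
of least order among those with spectrum $\Omega$.  It is
$\Omega$-critical.  Let $\pi:G_b\to H$ be the projection.  The group $M$
has elements of orders $(p^2\pm1)/2$.  These orders are prime to $p$,
so they occur in $\pi(M)$.  Taking squares, we see that
Lemma~\ref{lem:two} applies to $X=\pi(M)\cap S$.

The subgroups $L\cap V\le M\cap V$ are normal in $M$, hence are
$\F_pX$-submodules of $V$.  If they were equal, $K_b$ would be a
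quotient of $\pi(M)$.  Then $H$ would have an element of order
$p(p+1)$, and $S$ one of order $p(p+1)/2$, contrary to
\eqref{eq:spectra}.  So $(M\cap V)/(L\cap V)$ is nonzero, and it embeds
in $K_b$.  Lemma~\ref{lem:two} gives, for the $p$-part of the order,
\[
 p^{2b+2}\ \le\ |K_b|_p\ \le\ |G_b|_p=p^{4b+6}.
\]
As $4b+6<2(3b)+2$ for $b\ge3$, the groups $K_3,K_9,\ldots,K_{3^N}$ have
distinct orders.
\end{proof}

\begin{remark}[Attribution]
Extensions of a $p$-group by $H$ with the spectrum of $\PSp_4(p)$ go
back to Mazurov \cite{Mazurov}, and critical groups for this spectrum
were studied by Lytkin \cite{Lytkin}.  The family $G_b$ (up to a
Frobenius twist of the module), the idea of a congruence condition on
$p$, and the two trace computations for $gg^{(p)}$ come from \cite{NM}.
\end{remark}

\section{Two matrices of order five}
By a theorem of Zhurtov \cite{Zhurtov}, a periodic group generated by
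two quadratic automorphisms of an abelian group is finite.  In the
example below one generator is quadratic and the other is cubic.

\subsection{An idempotent over the free algebra}
Let $K=\F_{11}$, in which $\zeta=3$ has order five.  Let
$F=K\langle x_1,x_2\rangle$ be the free associative algebra with
identity, graded by degree.  In $M_3(F)$ put
\[
 e=\begin{pmatrix}1\\1\\1\end{pmatrix}
   \begin{pmatrix}x_1&x_2&1-x_1-x_2\end{pmatrix}.
\]
The row times the column is $1$, so $e^2=e$.  Therefore the matrices
\begin{equation}\label{eq:ab}
 a=\operatorname{diag}(\zeta,\zeta^2,\zeta^3),\qquad
 b=\zeta(1-e)+\zeta^2e
\end{equation}
satisfy $a^5=b^5=1$, and both $a-1$ and
$b-1=(\zeta-1)(1-e)+(\zeta^2-1)e$ are invertible.

\subsection{Sparse homogeneous relations}
We need only the following case of the graded Golod--Shafarevich
theorem \cite{GS}.  We include the standard proof, with an induction in
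place of Hilbert series as in \cite{Regev}.

\begin{lemma}\label{lem:gs}
Let $\mathcal R\subseteq F$ consist of homogeneous elements, at most
nine of each degree and none of degree below $11$.  Let $I$ be the
ideal they generate.  Then $F/I$ is infinite-dimensional.
\end{lemma}
\begin{proof}
Choose a graded subspace $C$ with $F=C\oplus I$, and put
$h_n=\dim C_n=2^n-\dim I_n$.  Splitting off the last letter gives
$I=Ix_1+Ix_2+\sum_{r\in\mathcal R}Fr$.  Since $Ir\subseteq Ix_1+Ix_2$,
we may replace each $Fr$ by $Cr$.  Counting dimensions in degree
$n\ge1$ yields
\[
 h_n\ \ge\ 2h_{n-1}-9\sum_{d=11}^{n}h_{n-d}.
\]
If $h_j\ge\frac32h_{j-1}$ for $1\le j<n$, the subtracted term is at most
\[
 9h_{n-1}\sum_{d\ge11}\bigl(\tfrac23\bigr)^{d-1}
 =\tfrac{1024}{2187}\,h_{n-1}\le\tfrac12h_{n-1}.
\]
By induction $h_n\ge\frac32h_{n-1}$ for all $n\ge1$, and $h_0=1$.
\end{proof}

\subsection{Passing from matrices to automorphisms}
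\begin{proof}[Proof of Theorem~\ref{thm:1863}]
List the elements of $\langle a,b\rangle\le\GL_3(F)$ as
$w_1,w_2,\ldots$, and put $m=|\GL_3(K)|$.  Setting $x_1=x_2=0$ shows
that the entries of $w_n^m-1$ have no constant term.  So if $q_n$ is a
power of $11$, the nine entries of
\begin{equation}\label{eq:relations}
 w_n^{mq_n}-1=(w_n^m-1)^{q_n}
\end{equation}
are polynomials with no terms of degree below $q_n$.  Choose the powers
$q_n\ge11$ in turn, each larger than every degree occurring in the
earlier matrices \eqref{eq:relations}.  The nonzero homogeneous
components of all the entries then satisfy the hypothesis of
Lemma~\ref{lem:gs}.  Let $R=F/I$ be the resulting infinite-dimensional
algebra.  The image $\Gamma$ of $\langle a,b\rangle$ in $\GL_3(R)$ is
periodic, because the matrices \eqref{eq:relations} vanish over $R$.

Suppose that $\Gamma$ is finite.  Then its $K$-span is a finite subring
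of $M_3(R)$.  This subring contains $e$, which is a polynomial in $b$,
and the diagonal matrix units $E_1,E_2$, which are polynomials in $a$.
For $i_1,\ldots,i_k\in\{1,2\}$, every entry in column $i_k$ of
\[
 (eE_{i_1})(eE_{i_2})\cdots(eE_{i_k})
\]
equals $x_{i_1}x_{i_2}\cdots x_{i_k}$.  So the monomials have only
finitely many images in $R$, which is impossible as they span $R$.

Thus $\Gamma$ is infinite.  It acts faithfully on the additive group of
columns $R^3\ne0$.  As $a^5=b^5=1$ and $a-1$, $b-1$ are invertible, its
two generators act as fixed-point-free automorphisms of order five.
\end{proof}

\begin{remark}[Attribution]
Killing the homogeneous components of high powers is Golod's method
\cite{Golod}.  The use of sparse $11$-power relations over $\F_{11}$ for
this problem is due to \cite{NM}.  Storing free generators in the
entries of small matrices is a familiar device in proofs of wild
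representation type.  What we add is its use here through
\eqref{eq:ab}.
\end{remark}

\section{Commutators in \texorpdfstring{$\PSL_2(8)$}{PSL2(8)}}
The group $G=\PSL_2(8)=\SL_2(8)$ is nonabelian simple, so $O_3(G)=1$.
As $X^2+X+1$ has no root in $\F_8$, it is the characteristic polynomial
of every $c\in G$ of order three.  Such a $c$ has trace one, satisfies
$c^2=c+1$, and preserves no line of $\F_8^2$.  The closing trace
computation below is that of \cite{NM}.  The matrix $cd+dc$ replaces
both the Fricke identity and the separate trace-zero lemma used there.

\begin{proof}[Proof of Theorem~\ref{thm:1865}]
Let $c,d$ have order three, and put $n=cd+dc$, $k=[c,d]$, $t=\tr k$.
Since $nc+cn=dc^2+c^2d=n$, the kernel of $n$ is $c$-invariant.  So
either $n=0$, in which case $k=1$, or $n$ is invertible.  Assume the
latter.

The matrix $z=c+d$ has trace zero, so $z^2$ is the scalar
$\delta=\det z$.  Hence $n=z^2+c^2+d^2=\delta+z$.  From
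$k+1=(dc)^{-1}n$ we obtain
\[
 t=\det(k+1)=\det n=\delta^2+\delta,\qquad t\ne0.
\]
Then $t^4+t^2+t=\delta^8+\delta=0$, so $\tr(k^3)=t^3+t=1$.  Thus $k^3$
has order three, and $k$ has order nine.
\end{proof}

\section{Operator simplicity of Hall's group: a direct proof}
Let $V$ be the $\F_p$-space with basis $(e_n)_{n\in\Z}$, and let $V_n$
be the span of the $e_j$ with $j\le n$.  Let $a_n$ be the permutation
of $V$ that adds $e_n$ to each vector of $V_n$ and fixes all other
vectors.  Put
\[
 W_n=\langle a_j:j\le n\rangle,\qquad W=\bigcup_nW_n,\qquad
 D=W'=\bigcup_nW_n'.
\]
Conjugation by the shift $s:e_n\mapsto e_{n+1}$ gives an automorphism
$\sigma$ of $W$, and of $D$, with $\sigma(a_n)=a_{n+1}$.

An element of $\langle a_m,\ldots,a_n\rangle$ moves only vectors of
$V_n$, and does so by adding to each coordinate $j\in[m,n]$ a function
of the coordinates $j+1,\ldots,n$.  Such maps form a finite $p$-group,
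so $W$ is a countable locally finite $p$-group.  It is nonabelian, as
$a_0a_1(0)\ne a_1a_0(0)$.  Each $a_j$ permutes the cosets of each
$V_n$.  Finally, $W$ is transitive on $V$, because a power of a
generator deletes the top nonzero coordinate of a given vector and
changes no other.

\begin{lemma}\label{lem:displace}
Let $g\in W$ satisfy $gV_n\cap V_n=\varnothing$, as $g=a_{n+1}$ does.
Then for all $f,h\in W_n$ we have $h^f=h^{[g,f]}$, that is,
$[h,f]=[h,[g,f]]$.
\end{lemma}
\begin{proof}
In $[g,f]=(g^{-1}f^{-1}g)f$ the first factor is supported in
$g^{-1}V_n$.  It therefore commutes with $h$, which is supported in
$V_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:20120}]
Any two elements of $W$ lie in some $W_n$.  So the lemma with
$g=a_{n+1}$ shows that elements conjugate under $W$ are conjugate under
$D$.

Let $N\ne1$ be a $\sigma$-invariant normal subgroup of $D$.  Then
$N\trianglelefteq W$, and by transitivity some $g\in N$ moves $0$.
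Choose $n$ with $g(0)\notin V_n$.  The coset $gV_n$ is disjoint from
$V_n$, so the lemma gives $W_n'\le N$.  Applying powers of $\sigma$, we
get $N=D$.

If $D$ were abelian, it would be central in $W$ by the first paragraph.
The identity $[h,f]=[h,[a_{n+1},f]]$ would then make $W$ abelian.  So
$D'\ne1$, and taking $N=D'$ shows that $D$ is perfect.

If $g\in W_n$ is fixed by $\sigma^m$ with $m\ne0$, its support is
invariant under $s^{\pm m}$ and so lies in
$\bigcap_{k\in\Z}V_{n+km}=\{0\}$.  Hence $g=1$.  As $D\ne1$, this also
shows that $\sigma$ has infinite order on $D$.
\end{proof}

\begin{remark}[Attribution]
The group and its normal structure are due to Hall \cite{Hall}, and the
link with Problem 20.120 was pointed out in \cite{NM}.
Lemma~\ref{lem:displace} is the classical double-commutator argument
associated with Higman \cite{Higman}.
\end{remark}

\section{Dependencies and scope}
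Beyond textbook algebra, the proofs quote two facts, both in Section~2
and both also used in \cite{NM}: the existence of a prime congruent to
$1$ modulo a given integer, and the spectra \eqref{eq:spectra}.  No
lemma of \cite{NM} is assumed, and no machine computation is used.  The
argument of \cite{NM} gives extra information that is not part of
Theorem~\ref{thm:1862} and is not reproved here: the groups $G_b$ are
themselves critical, and a smaller modulus suffices in the choice of
$p$.

\section*{AI assistance disclosure}
This note was written by an AI language model.

\begin{thebibliography}{99}
\bibitem{ChangTang}
W.~Chang and Q.~Tang, \emph{Obstructions to Jacobi-finiteness of
quivers with potentials}, arXiv:2609.11200.

\bibitem{Golod}
E.~S.~Golod, \emph{On nil-algebras and finitely approximable
$p$-groups}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964),
273--276.

\bibitem{GS}
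E.~S.~Golod and I.~R.~Shafarevich, \emph{On the class field tower},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964), 261--272.

\bibitem{Hall}
P.~Hall, \emph{Wreath powers and characteristically simple groups},
Proc. Cambridge Philos. Soc. \textbf{58} (1962), 170--184.

\bibitem{Higman}
G.~Higman, \emph{On infinite simple permutation groups}, Publ. Math.
Debrecen \textbf{3} (1954), 221--226.

\bibitem{Notebook}
E.~I.~Khukhro and V.~D.~Mazurov (eds.), \emph{Unsolved Problems in
Group Theory. The Kourovka Notebook}, 21st ed., Sobolev Institute of
Mathematics, Novosibirsk, 2026; arXiv:1401.0300.

\bibitem{Lytkin}
Yu.~V.~Lytkin, \emph{On finite groups isospectral to the simple groups
$S_4(q)$}, Sib. \`Elektron. Mat. Izv. \textbf{15} (2018), 570--584.

\bibitem{Mazurov}
V.~D.~Mazurov, \emph{Recognition of finite simple groups $S_4(q)$ by
their element orders}, Algebra Logic \textbf{41} (2002), 93--110.

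\bibitem{NM}
I.~S.~Nnuga Mongo, \emph{On four problems from the Kourovka Notebook:
spectra, periodic automorphism groups, commutators, and operator
simplicity}, arXiv:2611.18465.

\bibitem{Regev}
Alon Regev and Amitai Regev, \emph{The Golod Shafarevich
counter-example without Hilbert series}, arXiv:0901.1426.

\bibitem{Zhurtov}
A.~Kh.~Zhurtov, \emph{On quadratic automorphisms of abelian groups},
Algebra Logika \textbf{39} (2000), 320--328.
\end{thebibliography}
\end{document}
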